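\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Inverse of divergence: a short construction]
{A short construction of the inverse of divergence in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a bounded domain in $\R^3$ perforated by balls with Poisson
distributed centers, typical spacing $\eps$, and random radii of order
$\eps^\alpha$, $\alpha>2$. Bella and Oschmann proved that, under a moment
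condition on the radii, the divergence has a right inverse in this domain which
is bounded uniformly in $\eps$. We give a short proof of their theorem, under
weaker assumptions. Every hole is treated separately, so that neither clusters
of holes nor John domains are needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple solution of the problem
$\dv\vu=f$, $\vu\in W^{1,q}_0(D_\eps)$, where $D_\eps$ arises from a bounded
domain $D\subset\R^3$ by removing random balls $B(\eps z_j,\eps^\alpha r_j)$. A
solution operator (Bogovski\u{\i} operator) whose norm does not depend on $\eps$
is what yields uniform pressure estimates in the homogenization of compressible
fluids.

\medskip
The study of tiny holes in a periodic arrangement goes back to Cioranescu and
Murat~\cite{CM} for the Poisson equation and to Allaire~\cite{Allaire} for
incompressible fluids. Compressible fluids were treated by Feireisl and
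Lu~\cite{FL}, Diening, Feireisl, and Lu~\cite{DFL}, and Lu and
Schwarzacher~\cite{LS}. In~\cite{DFL} the holes have radius of order
$\eps^\alpha$ and mutual distance of order at least $\eps$, and a uniformly
bounded Bogovski\u{\i} operator is found for $(3-q)\alpha\ge3$. One solves the
equation in $D$ and then corrects the solution around each hole on two scales,
$\eps$ and $\eps^\alpha$.

For random holes, as studied by Giunti, H\"ofer, and Vel\'azquez~\cite{GHV} and
by Giunti and H\"ofer~\cite{GH}, the corrections on the larger scale collide.
Bella and Oschmann~\cite{BO} overcame this as follows. They bound the number of
centers in cubes of side $\eps^{1+\delta}$, merge small cubes into well-separated
boxes, prove that the perforated boxes are uniformly John domains, and apply the
theorem of Acosta, Dur\'an, and Muschietti~\cite{ADM} in each box. For an
application to heat-conducting fluids see~\cite{Osch}. We are not aware of
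another proof of their theorem.

Our observation is that the larger scale is needed only in the \emph{estimate},
and not in the \emph{construction}. We correct the solution in the doubled holes
alone, and these are disjoint. The cost of the correction at a hole of radius
$\rho$ is bounded by the $W^{1,q}$-norm of the solution on the concentric ball of
radius $2\rho^{1-q/3}$. These larger balls may meet each other, other holes, and
$\partial D$. To add up the costs, it is enough that their overlap is bounded.
Both the disjointness and the bounded overlap follow from one lemma, whose proof
is the computation of a single expectation.

Several ingredients have appeared before. The scheme of extending $f$ by zero,
solving in $D$, and correcting is that of~\cite{DFL}, as is the splitting of the
solution into its mean and its oscillation. The correction on doubled holes was
used by Bella, Feireisl, and Oschmann~\cite[Proposition~4.2]{BFO} for solenoidal
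$C^1$ fields, where its cost is controlled by the $C^1$-norm; for a single hole
see also Bravin~\cite[Appendix~A]{Bravin}. H\"ofer and
H\"ubner-Rosenau~\cite[Section~2]{HHR} use the Sobolev--Poincar\'e inequality on
overlapping cubes to identify a Brinkman term. The fact that only boundedly many
centers gather below the scale $\eps$ is taken from~\cite[Proposition~3.2]{BO};
we prove a version of it in a different way. No result of these papers is used in
our proofs.

\section{Setting and the Main Result}

Let $D\subset\R^3$ be a bounded Lipschitz domain, and let $\Phi=\{z_j\}$ be a
Poisson point process in $\R^3$ with intensity $\lambda>0$. Let
$\mathcal R=\{r_j\}$ be i.i.d.\ non-negative random variables, independent of
$\Phi$. The pair $(\Phi,\mathcal R)$ is called a marked Poisson point process.
Following~\cite{BO}, for $\eps>0$ we put
\begin{equation}\label{def:domain}
\Phi^\eps(D):=\{z\in\Phi:\ \eps z\in D,\ \dist(\eps z,\partial D)>\eps\},\qquad
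D_\eps:=D\setminus\bigcup_{z_j\in\Phi^\eps(D)}\overline{B(\eps z_j,\eps^\alpha r_j)}.
\end{equation}
Holes with $r_j=0$ are empty and will be ignored.

\begin{theorem}\label{thm:main}
Let $\alpha>2$ and $1<q<3$. Assume that $\E(r_j^m)<\infty$ for some $m>0$ with
\begin{equation}\label{cond}
\alpha-\frac3m\ge\frac{3}{3-q}.
\end{equation}
Then there is an almost surely positive random variable $\eps_0$ such that for
every $0<\eps\le\eps_0$ there is a linear operator
$\B_\eps:L^q_0(D_\eps)\to W^{1,q}_0(D_\eps;\R^3)$ with
\[
\dv\B_\eps f=f\ \text{ in }D_\eps,\qquad
\|\B_\eps f\|_{W^{1,q}(D_\eps)}\le C\,\|f\|_{L^q(D_\eps)}
\qquad\text{for all }f\in L^q_0(D_\eps).
\]
The constant $C$ is deterministic and depends only on $D$, $q$, and $\alpha$.
\end{theorem}

This contains the main result of Bella and Oschmann~\cite[Theorem~2.1]{BO}. They
assume in addition that $D$ is star-shaped with $C^2$-boundary, that
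$m>3/(\alpha-2)$, and that the inequality~\eqref{cond} is strict.

\subsection{Notation}
\begin{itemize}
\item $L^q_0(G)$ is the space of functions in $L^q(G)$ with integral zero. We
identify it with $L^q(G)/\R$.
\item $B(x,\rho)$ is the open ball with center $x$ and radius $\rho$, and
$2B(x,\rho):=B(x,2\rho)$.
\item $|S|$ is the Lebesgue measure of $S$, and
$\langle\vu\rangle_S:=|S|^{-1}\int_S\vu$.
\item Functions in $W^{1,q}_0(G)$ are extended by zero to $\R^3$.
\item A family of sets has \emph{overlap at most $N$} if no point lies in more
than $N$ of its members.
\item $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $D$ and $q$.
\end{itemize}

\medskip\noindent
\textbf{Organization of the paper:} Section~\ref{sec:ingr} states the two
ingredients of the proof. The probabilistic one is proved in
Section~\ref{sec:prob}. The analytical one is proved in Section~\ref{sec:bog},
together with Theorem~\ref{thm:main}. Section~\ref{sec:appl} comments on the
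application to fluids.

\section{Ingredients for the proof of Theorem~\ref{thm:main}}\label{sec:ingr}

All the information on the random perforation comes from the following lemma,
which will be applied twice.

\begin{lemma}\label{lem:overlap}
Let $a>0$, let $N>1/a$ be an integer, and let $(\Phi,\{s_j\})$ be a marked
Poisson point process with $s_j\ge0$ and $\E(s_j^{3/a})<\infty$. Then there is an
almost surely positive random variable $\eps_0$ such that for all
$0<\eps\le\eps_0$ the balls
\[
B(\eps z_j,\eps^{1+a}s_j),\qquad \eps z_j\in D,
\]
have radii at most $\eps$ and overlap at most $N$.
\end{lemma}

The second ingredient is deterministic.

\begin{prop}\label{prop:bog}
Let $1<q<3$, $N\ge1$, and let $B_j=B(x_j,\rho_j)$ be finitely many balls with
$0<\rho_j\le1$. Assume that
\begin{enumerate}
\item[(a)] the balls $2B_j$ are pairwise disjoint and contained in $D$;
\item[(b)] the balls $B_j^*:=B(x_j,2\rho_j^{1-q/3})$ have overlap at most $N$.
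\end{enumerate}
Then for $U:=D\setminus\bigcup_j\overline{B_j}$ there is a linear operator
$\B:L^q_0(U)\to W^{1,q}_0(U;\R^3)$ with
\[
\dv\B f=f\ \text{ in }U,\qquad
\|\B f\|_{W^{1,q}(U)}\lesssim N^{1/q}\,\|f\|_{L^q(U)}.
\]
\end{prop}

The proofs rest on three textbook facts.

\smallskip\noindent
\emph{Mecke's formula} \cite[Theorems~4.1 and~5.6]{LP}. Let $s$ have the law of
the marks $s_j$ and be independent of $\Phi$. For every measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_jF(z_j,s_j,\Phi\setminus\{z_j\})=\lambda\int_{\R^3}\E\,F(z,s,\Phi)\,dz.
\end{equation}

\smallskip\noindent
\emph{Bogovski\u{\i}'s theorem} \cite{Bog}, \cite[Theorem~III.3.1]{Galdi}. For a
bounded Lipschitz domain $G$ and $1<q<\infty$ there is a linear operator
$\B_G:L^q_0(G)\to W^{1,q}_0(G;\R^3)$ with
\begin{equation}\label{eq:classical}
\dv\B_Gg=g,\qquad\|\nabla\B_Gg\|_{L^q(G)}\le C(G,q)\,\|g\|_{L^q(G)}.
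\end{equation}
By scaling, the same constant serves for all translates and dilates of $G$. We
use this only for $G=D$ and for copies of the annulus $\{1<|x|<2\}$.

\smallskip\noindent
\emph{The Sobolev--Poincar\'e inequality} \cite[Section~4.5.2]{EG}. For $1<q<3$,
$\frac1{q^*}=\frac1q-\frac13$, every ball $B\subset\R^3$, and
$\vu\in W^{1,q}(B)$,
\begin{equation}\label{eq:SP}
\|\vu-\langle\vu\rangle_B\|_{L^{q^*}(B)}\le C(q)\,\|\nabla\vu\|_{L^q(B)}.
\end{equation}

\section{The probabilistic result}\label{sec:prob}

A point $z_j$ matters only when $\eps$ is at most of order $1/|z_j|$. We test
each point once, at this largest value of $\eps$, and show that only finitely
many points fail the test.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Fix $R$ with $D\subset B(0,R)$ and set $t(z,s):=2s\,(R/|z|)^a$ for $z\ne0$.
Almost surely $0\notin\Phi$, and
\begin{equation}\label{eq:monotone}
2\eps^as_j\le t(z_j,s_j)\qquad\text{whenever }\eps z_j\in D.
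\end{equation}
Call a radius $t\ge0$ \emph{admissible} for $z_j$ if $t\le1$ and $B(z_j,t)$
contains fewer than $N$ points of $\Phi\setminus\{z_j\}$. Any radius smaller than
an admissible one is admissible. Call $z_j$ \emph{bad} if $t(z_j,s_j)$ is not
admissible for $z_j$.

A Poisson variable $X$ with mean $\mu$ satisfies
$\Prob(X\ge N)\le\E[X(X-1)\cdots(X-N+1)]=\mu^N$. Hence, for fixed $z$ and $t$,
\[
\Prob\big(t>1\text{ or }\#(\Phi\cap B(z,t))\ge N\big)
\le C(\lambda,N)\min\{1,t^{3N}\}.
\]
By~\eqref{eq:mecke} and the substitution $z=(2s)^{1/a}Ry$,
\begin{align*}
\E\,\#\{\text{bad points}\}
&\le C\,\E\int_{\R^3}\min\{1,t(z,s)^{3N}\}\,dz\\
&=CR^3\,\E\big((2s)^{3/a}\big)\int_{\R^3}\min\{1,|y|^{-3aN}\}\,dy,
\end{align*}
which is finite because $aN>1$. So almost surely there are only finitely many bad
points.

Since $\Phi$ is locally finite, the radius
$d_j:=\min\{1,\dist(z_j,\Phi\setminus\{z_j\})\}$ is positive, and it is
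admissible for $z_j$. Let $\eps_0$ be the largest number in $(0,1]$ with
$2\eps_0^as_j\le d_j$ for all bad $z_j$. If $\eps\le\eps_0$ and $\eps z_j\in D$,
then $2\eps^as_j$ is admissible for $z_j$. For bad points this holds by the
choice of $\eps_0$, and for all others by~\eqref{eq:monotone}.

In particular $\eps^{1+a}s_j\le\eps$. Suppose that $N+1$ of the balls have a
common point, and let $j$ be the index of a largest one among them. The other $N$
indices $i$ satisfy $|z_i-z_j|<\eps^a(s_i+s_j)\le2\eps^as_j$, which contradicts
the admissibility of $2\eps^as_j$.
\end{proof}

\section{Proofs of Proposition~\ref{prop:bog} and Theorem~\ref{thm:main}}
\label{sec:bog}

We solve the equation in $D$, cut the solution off at the holes, and restore its
divergence in the annuli $A_j:=2B_j\setminus\overline{B_j}$.

\begin{proof}[Proof of Proposition~\ref{prop:bog}]
\emph{Construction.} Extend $f\in L^q_0(U)$ by zero to $\tilde f\in L^q_0(D)$ and
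let $\vu:=\B_D\tilde f$. By~\eqref{eq:classical} and Poincar\'e's inequality,
$\|\vu\|_{W^{1,q}(\R^3)}\lesssim\|f\|_{L^q(U)}$. Fix
$\zeta\in C_c^\infty(B(0,2))$ with $\zeta=1$ near $\overline{B(0,1)}$, and set
\begin{equation}\label{def:zeta}
\zeta_j(x):=\zeta\big((x-x_j)/\rho_j\big).
\end{equation}
The field $\zeta_j\vu$ has compact support in $2B_j$, so its divergence has
integral zero. In $B_j$ this divergence equals $\tilde f=0$. Therefore
$\dv(\zeta_j\vu)$ vanishes a.e.\ outside $A_j$ and belongs to $L^q_0(A_j)$, and
we may define
\begin{equation}\label{def:B}
\B f:=\Big(1-\sum_j\zeta_j\Big)\vu+\sum_j\B_{A_j}\big(\dv(\zeta_j\vu)\big).
\end{equation}
This is linear in $f$, and $\dv\B f=\dv\vu=f$ in $U$. By~(a), the smooth function
$1-\sum_j\zeta_j$ vanishes near every $\overline{B_j}$, and $A_j\subset U$. Hence
each term in~\eqref{def:B} lies in $W^{1,q}_0(U)$.

\smallskip
\emph{Estimate.} The difference $\B f-\vu$ is the sum of the fields
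$\B_{A_j}(\dv(\zeta_j\vu))-\zeta_j\vu$, which vanish outside the disjoint balls
$2B_j$. Thus~\eqref{eq:classical} gives
\begin{equation}\label{eq:cost}
\|\nabla(\B f-\vu)\|_{L^q(D)}^q
\lesssim\sum_j\|\nabla(\zeta_j\vu)\|_{L^q(2B_j)}^q
\lesssim\sum_j\Big(\|\nabla\vu\|_{L^q(2B_j)}^q
+\rho_j^{-q}\|\vu\|_{L^q(2B_j)}^q\Big).
\end{equation}
We have $2B_j\subset B_j^*$ since $\rho_j\le1$, and the radius of $B_j^*$ was
chosen so that $|2B_j|/|B_j^*|=\rho_j^q$. Write
$\vu=(\vu-\langle\vu\rangle_{B_j^*})+\langle\vu\rangle_{B_j^*}$. H\"older's
inequality for both terms, followed by~\eqref{eq:SP}, yields
\begin{equation}\label{eq:key}
\|\vu\|_{L^q(2B_j)}
\le|2B_j|^{1/3}\,\|\vu-\langle\vu\rangle_{B_j^*}\|_{L^{q^*}(B_j^*)}
+\Big(\frac{|2B_j|}{|B_j^*|}\Big)^{1/q}\|\vu\|_{L^q(B_j^*)}
\lesssim\rho_j\,\|\vu\|_{W^{1,q}(B_j^*)}.
\end{equation}
Inserting~\eqref{eq:key} into~\eqref{eq:cost} and using~(b), we obtain
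\[
\|\nabla(\B f-\vu)\|_{L^q(D)}^q\lesssim\sum_j\|\vu\|_{W^{1,q}(B_j^*)}^q
\le N\,\|\vu\|_{W^{1,q}(\R^3)}^q\lesssim N\,\|f\|_{L^q(U)}^q.
\]
The bound on $\vu$ and Poincar\'e's inequality in $W^{1,q}_0(D)$ complete the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the assumptions of Proposition~\ref{prop:bog} for the finitely many
holes with $x_j=\eps z_j$ and $\rho_j=\eps^\alpha r_j>0$, where
$z_j\in\Phi^\eps(D)$. With $\theta:=1-q/3\in(0,1)$, condition~\eqref{cond} reads
$\alpha-3/m\ge1/\theta$.

\smallskip
(a) Apply Lemma~\ref{lem:overlap} with $a=\alpha-1>1$, $N=1$, and $s_j=2r_j$. Its
moment condition holds because $\alpha-3/m>1$ gives $3/a<m$. The balls in the
lemma are the $2B_j$, so for small $\eps$ they are disjoint and have radii at
most $\eps\le1$. By~\eqref{def:domain} they lie in $D$.

\smallskip
(b) Apply Lemma~\ref{lem:overlap} with $a=\alpha\theta-1$,
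$N=\lfloor1/a\rfloor+1$, and $s_j=2r_j^\theta$. Condition~\eqref{cond} says that
$a\ge3\theta/m$. Hence $a>0$, and
$\E(s_j^{3/a})=2^{3/a}\,\E(r_j^{3\theta/a})<\infty$. Since
$\eps^{1+a}s_j=2\rho_j^\theta$, the balls in the lemma are now the $B_j^*$, so
for small $\eps$ they have overlap at most $N$.

\smallskip
Let $\eps_0$ be the smaller of the two thresholds. For $\eps\le\eps_0$,
Proposition~\ref{prop:bog} with $U=D_\eps$ provides $\B_\eps$. Its norm is at
most $C(D,q)N^{1/q}$, and $N$ depends only on $\alpha$ and $q$.
\end{proof}

\section{Application to the Navier--Stokes equations}\label{sec:appl}

Besides the Bogovski\u{\i} operator, the homogenization argument of Bella and
Oschmann for compressible fluids uses the cut-off functions
of~\cite[Lemma~6.1]{BO}. For completeness we note that their construction of
these functions also works with Lemma~\ref{lem:overlap} as its geometric input.

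\begin{lemma}
Let $\alpha>2$, $1<p<3$, and $\E(r_j^3)<\infty$. Almost surely, for all small
$\eps$ there is $g_\eps\in C^\infty(\overline D)$ which vanishes near the holes
and satisfies $\|1-g_\eps\|_{W^{1,p}(D)}\le C\eps^{((3-p)\alpha-3)/p}$, with $C$
independent of $\eps$.
\end{lemma}

\begin{proof}
Since $3/(\alpha-1)<3$, Lemma~\ref{lem:overlap} shows as in step~(a) above that
for small $\eps$ the balls $2B_j$ are disjoint and $\rho_j\le1$. Set
$g_\eps:=1-\sum_j\zeta_j$ with $\zeta_j$ from~\eqref{def:zeta}. If
$D\subset B(0,R)$, then
\[
\|1-g_\eps\|_{W^{1,p}(D)}^p\le C\sum_j\rho_j^{3-p}
\le C\eps^{(3-p)\alpha-3}\cdot\eps^3\sum_{|z_j|<R/\eps}r_j^{3-p}.
\]
By the strong law of large numbers, the last factor converges almost surely to
$\lambda|B(0,R)|\,\E(r_j^{3-p})<\infty$.
\end{proof}

For the passage to the limit in the fluid equations, which we do not repeat,
see~\cite[Section~6]{BO} and~\cite{DFL,FL,LS}.

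\end{document}
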